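\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calp}{\mathcal{P}}

\subjclass[2020]{Primary 05B45, 11B75, 20K01. Secondary 11C08, 52C22.}

\title[A short proof of Coven-Meyerowitz]{The Coven-Meyerowitz tiling conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba and Londner proved that both factors in a tiling $A\oplus B=\ZZ_M$ with $M=(p_ip_jp_k)^2$ satisfy the Coven-Meyerowitz condition (T2). Recent preprints of Prajapati and of Li, Wu, Hu, Wang, Wang and Zhu remove the restriction on $M$. We give a short, self-contained proof that works for every $M$, odd or even. Keeping $A$ fixed, we turn $B$ into the standard tiling complement, one prime at a time. Each step is justified by counting the multiplicities of roots of polynomials modulo that prime.
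\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A finite set $A$ of nonnegative integers is a {\em finite tile} if $\ZZ$ can be partitioned into translates of $A$. By a theorem of Newman \cite{New}, the translations used in any such partition form a set $B+M\ZZ$, where $M\in\NN$ and $B\subset\{0,1,\dots,M-1\}$. Each residue modulo $M$ then occurs exactly once among the sums $a+b$ with $a\in A$ and $b\in B$. This is expressed by the notation $A\oplus B=\ZZ_M$. In terms of the {\em mask polynomials} $A(X)=\sum_{a\in A}X^a$ and $B(X)=\sum_{b\in B}X^b$, it says that
\begin{equation}\label{tiling}
A(X)B(X)\equiv J_M(X) \mod (X^M-1),
\end{equation}
where $J_N(X):=1+X+\dots+X^{N-1}$ for $N\in\NN$.

Write $\Phi_s$ for the cyclotomic polynomial of order $s$, and $S_A$ for the set of those prime powers $s>1$ for which $\Phi_s\mid A$. Coven and Meyerowitz \cite{CM} introduced two conditions on $A$:

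\smallskip
{\it (T1) $A(1)=\prod_{s\in S_A}\Phi_s(1)$,}

\smallskip
{\it (T2) $\Phi_s\mid A$ whenever $s>1$ is a product of pairwise coprime elements of $S_A$.}
\smallskip

\noindent
They showed that a set with both properties is a tile, that every tile has the first, and that a tile has the second if its cardinality is divisible by at most two primes. The assertion that every finite tile satisfies (T2) became known as the Coven-Meyerowitz conjecture.

The two-prime argument rests on a theorem of Sands \cite{Sands}, which places one of the factors in a coset of a proper subgroup. Szab\'o's examples \cite{Sz} show that this can fail for three primes. The first case beyond the reach of that argument was settled by {\L}aba and Londner, using the methods they developed in \cite{LaLo1, LaLo3}.

\begin{theorem}\label{thm-3primes} \cite{LaLo2, LaLo4}
Suppose that $p_i,p_j,p_k$ are distinct primes and $M=p_i^2p_j^2p_k^2$. If $A\oplus B=\ZZ_M$ and $|A|=|B|=p_ip_jp_k$, then (T2) holds for $A$ and for $B$.
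\end{theorem}

Odd $M$ is treated in \cite{LaLo2}, and the case $2\in\{p_i,p_j,p_k\}$ is the main theorem of \cite{LaLo4}. Both proofs go through a long classification of the tilings in question. In September 2026, Prajapati \cite{Pra} and Li, Wu, Hu, Wang, Wang and Zhu \cite{Li} posted proofs of the full conjecture.

\begin{theorem}\label{thm-main} \cite{Li, Pra}
Let $M\in\NN$ be arbitrary. If $A\oplus B=\ZZ_M$, then (T1) and (T2) hold for $A$ and for $B$.
\end{theorem}

The purpose of this article is to give a simpler proof of Theorem \ref{thm-main}, and hence of its special case Theorem \ref{thm-3primes}. The proof assumes no results on tilings, and the prime $2$ needs no separate treatment. We do not reprove the classification theorems of \cite{LaLo2, LaLo4}, which carry structural information beyond (T2).

The arguments in \cite{Li} and \cite{Pra} are the closest to ours, and they share a common plan. Both sets are cut into $p$ slices according to the lowest base-$p$ digit, keeping track of carries. Irreducibility over cyclotomic fields is used to show that, at each point, the products of slices form a $0$-$1$ matrix with a single row or a single column of ones. A Frobenius argument rules out one of the two orientations. This yields a family of tilings of $\ZZ_{M/p}$, indexed by shifts of the slices. Finally, cyclotomic divisors are transferred between that family and the original tiling, in two cases according to which set is divisible by $\Phi_p$.

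We replace all of these steps by one count of multiplicities. Let $M=qm$, where $q=p^n$ and $p\nmid m$. The prime power cyclotomic divisors of $A$ determine a factorization $CD=J_q(X^m)$, and we consider the identity
$$
(AD)(BC)=(AB)(CD).
$$
In characteristic $p$, the right side vanishes to order at least $q+(q-1)$ at each $m$-th root of unity other than $1$. Hence one of $AD$ and $BC$ vanishes there to order at least $q$. This is enough to produce a new tiling complement of $A$ that is standard in the $p$ direction (Proposition \ref{prop-replace}). Doing so once for each prime proves the theorem. Neither $A$ nor $M$ changes along the way, so no cyclotomic divisors have to be transferred.

Several ingredients come from earlier work. The standard complement was constructed in \cite{CM}, and its use as a criterion for (T2) is from \cite[Proposition 3.4]{LaLo1}. The device of proving a tiling identity modulo $p$ and then appealing to positivity is taken from the proof of Tijdeman's dilation theorem \cite{Tij} given in \cite[Lemma 3.1]{CM}. The idea of splitting off the $p$-part of the period and exploiting the fact that $X^m-1$ is squarefree modulo $p$ is present in both \cite{Li} and \cite{Pra}. To our knowledge, the multiplicity count and the replacement formula in Proposition \ref{prop-replace} are new.

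%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec-prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Polynomials and tiling complements}

Throughout, we fix $M=p_1^{n_1}\cdots p_K^{n_K}$, where $p_1,\dots,p_K$ are distinct primes and $n_i\geq 1$, and we put
$$
q_i=p_i^{n_i},\qquad M_i=M/q_i.
$$
Let $\calp$ be the set of polynomials with nonnegative integer coefficients. For $A,B\in\calp$, we call $B$ a {\em complement} of $A$ if (\ref{tiling}) holds. In that case $A(1)B(1)=M$, and for each $s\mid M$ with $s>1$, the irreducible polynomial $\Phi_s$ divides $A$ or $B$.

Recall that $J_N=\prod_{s\mid N,\,s>1}\Phi_s$. If $p$ is prime and $\alpha\geq1$, then $\Phi_{p^\alpha}(X)=J_p(X^{p^{\alpha-1}})$, so that $\Phi_{p^\alpha}\in\calp$ and $\Phi_{p^\alpha}(1)=p$. Cyclotomic polynomials are monic and pairwise coprime. Therefore, if several distinct ones divide an integer polynomial, their product divides it in $\ZZ[X]$.

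\subsection{Restriction to a subgroup}

For a polynomial $F=\sum_x f_xX^x$ over any commutative ring and for $q\in\NN$, let
$$
[F]_q:=\sum_{x:\ q\mid x}f_xX^x.
$$
This linear operation preserves $\calp$ and commutes with reduction modulo a prime. It has the following two properties:
\begin{align}
[GF]_q&=G\,[F]_q &&\hbox{if $G$ is a polynomial in $X^q$},\label{pullout}\\
[F]_q(1)&=F(1)/q &&\hbox{if $J_q$ divides $F$ in $\ZZ[X]$}.\label{equidist}
\end{align}
The first is clear. By linearity, it suffices to check the second for $F=X^xJ_q$, and exactly one of any $q$ consecutive exponents is a multiple of $q$.

\subsection{Standard tiling complements}

From now on, we fix a polynomial $A\in\calp$ that has a complement. For $1\leq i\leq K$, define
$$
C_i(X)=\prod_{\substack{1\leq\alpha\leq n_i\\ p_i^\alpha\in S_A}}\Phi_{p_i^\alpha}(X^{M_i}),
\qquad
D_i(X)=\prod_{\substack{1\leq\alpha\leq n_i\\ p_i^\alpha\notin S_A}}\Phi_{p_i^\alpha}(X^{M_i}).
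$$
These are polynomials in $X^{M_i}$. They belong to $\calp$, depend only on $A$ and $M$, and satisfy
\begin{equation}\label{CD}
C_i(X)D_i(X)=J_{q_i}(X^{M_i})=\frac{X^M-1}{X^{M_i}-1}.
\end{equation}
Following \cite{CM, LaLo1}, our candidate for a {\em standard complement} of $A$ is
$$
B^\flat:=D_1D_2\cdots D_K.
$$

\begin{lemma}\label{lem-cross}
If $B$ is a complement of $A$, then $J_{q_i}$ divides both $AD_i$ and $BC_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $s=p_i^\alpha$ with $1\leq\alpha\leq n_i$. Since $p_i\nmid M_i$, we have $\Phi_s(X)\mid\Phi_s(X^{M_i})$. Thus $\Phi_s$ divides $A$ and $C_i$ if $s\in S_A$, and it divides $B$ and $D_i$ otherwise. Either way it divides both $AD_i$ and $BC_i$. Now take the product over $\alpha$.
\end{proof}

The next lemma is known \cite{CM}, \cite[Proposition 3.4]{LaLo1}. We include its proof to keep the article self-contained.

\begin{lemma}\label{lem-standard}
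If $B^\flat$ is a complement of $A$, then $A$ satisfies (T1) and (T2).
\end{lemma}

\begin{proof}
We have $A(1)B^\flat(1)=M$ and $C_i(1)D_i(1)=q_i$, so that
$$
A(1)=\prod_{i=1}^K C_i(1)=\prod_{s\in S_A,\ s\mid M}\Phi_s(1).
$$
On the other hand, $\prod_{s\in S_A}\Phi_s(1)$ divides $A(1)$, and each of its factors is greater than $1$. Hence all elements of $S_A$ divide $M$, and (T1) holds.

Let $s>1$ be a product of pairwise coprime elements of $S_A$, so that $s\mid M$. Let $\zeta\in\mathbb{C}$ be a primitive $s$-th root of unity. The order of $\zeta^{M_i}$ is the largest power of $p_i$ dividing $s$, which is either $1$ or an element of $S_A$. Therefore $D_i(\zeta)\neq0$ for all $i$. Since $A(\zeta)B^\flat(\zeta)=J_M(\zeta)=0$, we get $A(\zeta)=0$, that is, $\Phi_s\mid A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Replacement in one direction}\label{sec-replace}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

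The main step of the proof is the following.

\begin{proposition}[\bf Replacement]\label{prop-replace}
Let $1\leq i\leq K$. If $B$ is a complement of $A$, then so is $D_i\,[BC_i]_{q_i}$.
\end{proposition}

\begin{proof}
We write $p,q,m,C,D$ for $p_i,q_i,M_i,C_i,D_i$. Let
$$
F:=AD\,[BC]_q\in\calp.
$$
We must show that $F\equiv J_M$ mod $(X^M-1)$.

\medskip\noindent
{\bf Claim 1.} {\it We have $F(1)=M$, and $X^q-1$ divides $F-J_M$ in $\ZZ[X]$.}

\smallskip
By Lemma \ref{lem-cross} and (\ref{equidist}), we have $[BC]_q(1)=B(1)C(1)/q$. Since $A(1)B(1)=M$ and $C(1)D(1)=q$, it follows that $F(1)=M$. Thus $F-J_M$ is divisible by $X-1$. It is also divisible by $J_q$, because $J_q$ divides both $AD$ (by Lemma \ref{lem-cross}) and $J_M$. The claim follows.

\medskip\noindent
{\bf Claim 2.} {\it After reduction modulo $p$, the polynomial $X^M-1$ divides $F-J_M$.}

\smallskip
We work over an algebraic closure of $\FF_p$. Since $p\nmid m$, the polynomial $X^m-1$ has $m$ distinct roots $\eta$, and since $q$ is a power of $p$,
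$$
X^M-1=(X^m-1)^q=\prod_{\eta}(X-\eta)^q,\qquad (X-\eta)^q=X^q-\eta^q.
$$
It suffices to show that $(X-\eta)^q$ divides $F-J_M$ for each $\eta$. For $\eta=1$, this is given by Claim 1.

Let $\eta\neq1$. Then $(X-\eta)^q$ divides $J_M=(X^M-1)/(X-1)$, and hence also $AB$ by (\ref{tiling}). By (\ref{CD}), we have $CD=(X^m-1)^{q-1}$. Therefore
\begin{equation}\label{count}
(X-\eta)^{2q-1}\ \mid\ (AB)(CD)=(AD)(BC),
\end{equation}
and at least one of $AD$ and $BC$ must be divisible by $(X-\eta)^q$. If $BC$ is, then so is $[BC]_q$, by (\ref{pullout}) with $G=X^q-\eta^q$. In both cases $(X-\eta)^q$ divides $F$, and hence $F-J_M$. This proves the claim.

\medskip
Now let $\sum_{x=0}^{M-1}w_xX^x$ be the remainder of $F$ modulo $X^M-1$ in $\ZZ[X]$. The $w_x$ are nonnegative integers, being sums of coefficients of $F$. By Claim 2, we have $w_x\equiv1$ mod $p$, so that $w_x\geq1$ for every $x$. By Claim 1, these $M$ numbers add up to $M$. Hence they are all equal to $1$.
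\end{proof}

\begin{remark}
In the geometric language of \cite{LaLo1}, the sets with mask polynomials $C_i$ and $D_i$ factorize the line $M_i\ZZ_M$, and $[BC_i]_{q_i}$ describes the part of the sumset $B+C_i$ that lies in the perpendicular plane $q_i\ZZ_M$. The new complement is thus the product of a standard set on the line and a set in the plane.
\end{remark}

\begin{remark}
The proof needs the coefficients to be both integral and nonnegative. Some such requirement is unavoidable, since the analogue of (T2) fails for tilings by nonnegative functions \cite{KLMS}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm-3primes} and \ref{thm-main}}\label{sec-proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A\oplus B=\ZZ_M$. Define polynomials $E_0,\dots,E_K\in\calp$ by
$$
E_0=B,\qquad E_i=[E_{i-1}C_i]_{q_i}\quad(1\leq i\leq K).
$$
We claim that for $0\leq i\leq K$:
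\begin{itemize}
\item[(i)] $D_1\cdots D_iE_i$ is a complement of $A$,
\item[(ii)] $E_i$ is a polynomial in $X^{q_1\cdots q_i}$.
\end{itemize}
Both statements are trivial for $i=0$. Assume that they hold for $i-1$. Each $D_j$ with $j<i$ is a polynomial in $X^{M_j}$, hence in $X^{q_i}$. By (\ref{pullout}),
$$
D_i\,[D_1\cdots D_{i-1}E_{i-1}C_i]_{q_i}=D_1\cdots D_iE_i,
$$
and the left side is a complement of $A$ by Proposition \ref{prop-replace}. This proves (i). All exponents in $E_{i-1}$ and in $C_i$ are divisible by $q_1\cdots q_{i-1}$, and those retained in $E_i$ are also divisible by $q_i$. This proves (ii).

Now take $i=K$. By (ii), $E_K$ is congruent modulo $X^M-1$ to the nonnegative integer $c=E_K(1)$. By (i),
$$
c\,A(X)B^\flat(X)\equiv J_M(X)\mod (X^M-1).
$$
Comparing coefficients, we see that $c=1$. Thus $B^\flat$ is a complement of $A$, and $A$ satisfies (T1) and (T2) by Lemma \ref{lem-standard}. Interchanging $A$ and $B$ gives the same for $B$. This proves Theorem \ref{thm-main}, and Theorem \ref{thm-3primes} is the case $M=p_i^2p_j^2p_k^2$. \qed

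%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
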